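\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times}

\swapnumbers
\theoremstyle{plain}
\newtheorem{blank}{}[section]
\newtheorem{proposition}[blank]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmaprime}{Theorem A$'$}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{dblank}[blank]{}

\DeclareMathOperator{\Cl}{cl}
\DeclareMathOperator{\dis}{dist}
\DeclareMathOperator{\adim}{Dim}
\DeclareMathOperator{\tdim}{ind}
\DeclareMathOperator{\net}{net}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\set}[1]{\{\,#1\,\}}
\newcommand{\e}{\epsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rbar}{\overline{\R}}
\newcommand{\rr}{\mathfrak R}
\newcommand{\Dsig}{\mathrm{D}_{\Sigma}}

\begin{document}

\title[Secants, powers and metric dimensions]
{Secants, cartesian powers and metric dimensions in expansions of the real field}
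\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hieronymi and Miller proved that topological and Assouad dimension agree on projections of closed definable sets in any expansion of the real field that does not define the natural numbers. We give a short proof. Such a set of topological dimension $d$ is a finite union of pieces with bi-Lipschitz embeddings into $\R^{d+1}$, and cartesian powers remove the extra~$1$.
\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of a dichotomy of Hieronymi and Miller~\cite{HM} for expansions of $\rbar$, the real field with a name for each real number. Informally, such a structure either defines the set $\N$ of natural numbers, or it defines no closed fractal.

Very little logic is needed. The sets \textbf{definable} in an expansion of $\rbar$ include the semialgebraic sets and are closed under boolean operations, cartesian products and coordinate projections. Hence, any set described in terms of definable sets by a formula whose quantifiers range over $\R$ is definable. A map is definable if its graph is, and $(\rbar,F)$ denotes the least expansion of $\rbar$ that defines $F$. See~\cite{geocat} for an introduction.

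\subsection*{Standing conventions}
\begin{itemize}
\item $\rr$ is an expansion of $\rbar$, and ``definable'' refers to $\rr$ unless another structure is named.
\item $\R^n$ carries the sup norm $\abs{\,\cdot\,}$, and $\dis(x,\emptyset)=+\infty$. A \textbf{box} is a product of nonempty bounded open intervals.
\item ``Projection'' means ``coordinate projection''. A set \textbf{has interior} if its interior is nonempty.
\item For $Z\subseteq\R^m\times\R^n$ and $a\in\R^m$, we put $Z_a=\set{x:(a,x)\in Z}$.
\end{itemize}

Three dimensions of a nonempty $E\subseteq\R^n$ are to be compared; all are $-\infty$ on $\emptyset$. The \textbf{topological dimension} $\tdim E$ is the small inductive dimension of $E$. The \textbf{naive dimension} $\dim E$ is the largest $k$ such that some projection of $E$ to $\R^k$ has interior. Let $\net_rS$ be the supremum of the sizes of the subsets of $S$ whose points are pairwise at distance at least $r$. The \textbf{Assouad dimension} $\adim E$ is the infimum of the $\alpha\geq0$ for which there is a constant $C$ with
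\[
\net_r\set{y\in E:\abs{y-x}\leq R}\leq C(R/r)^\alpha
\qquad(x\in E,\ 0<r<R).
\]
It bounds the Hausdorff and packing dimensions from above, and also the Minkowski dimensions of bounded sets. As in~\cite{MS}, a set is called $\Dsig$ if it is a projection of a closed definable set.

Here is the main result of~\cite{HM}.

\begin{thma}
Suppose that $\N$ is not definable in $\rr$. Then every $\Dsig$ set $E$ satisfies $\tdim E=\dim E=\adim E$.
\end{thma}

A continuous map on a closed set has closed graph, so the local form follows at once:

\begin{thmaprime}
Let $f$ be a continuous map from a closed set $E\subseteq\R^n$ to $\R^p$. Either $(\rbar,f)$ defines $\N$, or $\tdim f(E)=\dim f(E)=\adim f(E)$.
\end{thmaprime}

The converse of Theorem~A holds too, since $\N$ is closed, $\tdim\N=0$ and $\adim\N=1$. We deduce Theorem~A from a geometric statement that we have not seen in the literature.

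\begin{thmb}
Suppose that $\N$ is not definable in $\rr$. Let $d\in\N$ and let $E\subseteq\R^n$ be $\Dsig$ with $\tdim E\leq d$. Then $E$ is a finite union of $\Dsig$ sets, on each of which some linear map $\R^n\to\R^{d+1}$ is bi-Lipschitz.
\end{thmb}

The idea is as follows. If $n\geq d+2$, then the secants of $E$ through a fixed $a\in E$ are too few to fill an open set of directions. Nondefinability of $\N$ forces them to miss a cone whose aperture does not depend on $a$. Finitely many axes then serve all the points of $E$, and collapsing an axis is bi-Lipschitz on the set of points that it serves. This lowers $n$ by one. Theorem~B gives $\adim E\leq\tdim E+1$; applied to $E^k$, it gives $\adim E\leq\tdim E+1/k$.

To our knowledge, the proof in~\cite{HM} is the only previous proof of Theorem~A. (The recent extension by Hieronymi and Walsberg~\cite{HW} to all sets definable in the open core takes the theorem as an input.) That proof develops Minkowski dimension for families of sets, treats dimension zero separately, runs a simultaneous induction on dyadic box counts and a notion of sparseness, and finally rescales to reach Assouad dimension. None of these steps is needed here. Besides textbook dimension theory, we quote a theorem of Hieronymi~\cite{H} and one of Miller and Speissegger~\cite{MS}, both of which also underlie~\cite{HM}. We show at the end how to prove directly what we use of them.

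Our argument has several precursors.
(i)~Projecting along a direction that the secants avoid is the device of Whitney's easy embedding theorem. It was applied to cartesian squares of subsets of $\R$ by Fornasiero, Hieronymi and Miller~\cite{FHM}, following a suggestion of Falconer, and again for dimension zero in~\cite{HM}. The change made here is to fix one end of the secant. The resulting finite set of directions is reminiscent of Mostowski's regular projections~\cite{Mos}; see also~\cite{Oud}.
(ii)~Cartesian powers were used to prove the analogue of Theorem~A for Hausdorff dimension by Fornasiero~\cite{F} and by Fornasiero, Hieronymi and Walsberg~\cite{FHW}, building on Edgar and Miller~\cite{EM}. Those proofs rely on Marstrand's projection theorem, which already fails for packing dimension. Theorem~B takes its place.
(iii)~The statement of our uniformity result~\ref{gaps} is essentially contained in~\cite[2.14]{HM}. We give a different proof, which treats all dimensions at once. The proof of~\ref{graph} is a one-coordinate version of an argument found there.

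Section~\ref{S:prelim} collects the standard facts that we use. Section~\ref{S:gaps} contains the only argument in which the hypothesis on $\N$ is used directly. Theorems~B and~A are proved in Section~\ref{S:proof}. In Section~\ref{S:conc} we return to the two quoted theorems.

\section{Preliminaries}\label{S:prelim}

\begin{dblank}\label{indfacts}
We need four classical facts about nonempty subsets of euclidean spaces \cite[\S\S1.1, 1.5, 1.8]{Eng}.
\begin{enumerate}
\item $\tdim$ is monotone under inclusion and invariant under homeomorphisms.
\item Every box in $\R^n$ has $\tdim$ equal to $n$.
\item $\tdim(A\times A')\leq\tdim A+\tdim A'$.
\item The set of points of $\R^n$ with at most $d$ rational coordinates has $\tdim$ at most $d$.
\end{enumerate}
\end{dblank}

\begin{dblank}\label{adimfacts}
The following properties of $\adim$ come directly from its definition; see~\cite{Luu}.
\begin{enumerate}
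\item $\adim E\leq n$ for $E\subseteq\R^n$.
\item $\adim(A\cup A')=\max(\adim A,\adim A')$.
\item $\adim$ is invariant under bi-Lipschitz maps.
\item $\adim E^k\geq k\adim E$ for $k\geq1$.
\end{enumerate}
(For (4), the $k$-th power of an $r$-separated subset of a ball of radius $R$ is an $r$-separated subset of a ball of radius $R$.)
\end{dblank}

Two of the inequalities in Theorem~A have nothing to do with definability. The first goes back to N\"obeling.

\begin{blank}\label{easy}
If $E\subseteq\R^n$ is $\sigma$-compact, then $\tdim E\leq\dim E\leq\adim E$.
\end{blank}

\begin{proof}
Let $E\neq\emptyset$ and $d=\dim E$. For each projection $\pi\colon\R^n\to\R^{d+1}$, the set $\pi E$ is $\sigma$-compact and has no interior, so it is meager. Hence, $\pi^{-1}(\Q^{d+1}-\pi E)$ is meager. Take $z\in\R^n$ outside all these sets. No point of $z+E$ has $d+1$ rational coordinates, so $\tdim E\leq d$ by~\ref{indfacts}.

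By the Baire Category Theorem, some compact $K\subseteq E$ has a projection to $\R^d$ with interior. Lifting a grid of mesh $r$ to $K$ gives $\net_rK\geq cr^{-d}$ for some $c>0$ and all small $r$. Thus, $\adim E\geq d$.
\end{proof}

\begin{blank}\label{lsc}
The discontinuities of a lower semicontinuous real function $f$ on an open subset of $\R^n$ form a set with no interior.
\end{blank}

\begin{proof}
Each lies on the boundary of one of the open sets $\set{x:f(x)>q}$ with $q\in\Q$. These boundaries are nowhere dense.
\end{proof}

\subsection*{$\Dsig$ sets}

\begin{dblank}\label{dsig}
A set is $\Dsig$ if it can be described from $\Dsig$ conditions using only ``and'' and ``there exists'': move the quantifiers to the front. Closed definable conditions are allowed, and so are strict polynomial inequalities, because $x>0$ means $\exists y\ xy^2=1$. In particular, $\Dsig$ is closed under cartesian products, finite intersections, and linear images and preimages. A definable, relatively closed subset $A$ of a $\Dsig$ set $E$ is $\Dsig$, as $A=E\cap\Cl A$.

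Every $\Dsig$ set is a countable union of compact definable sets, since the same is true of every closed definable set.
\end{dblank}

\subsection*{Two quoted theorems}
Call $D\subseteq[1,\infty)$ an \textbf{$\omega$-set} if it is infinite and its bounded subsets are finite. Such a set is closed and discrete, so the next result is a case of Hieronymi's theorem~\cite[Theorem~1.1]{H}.

\begin{blank}\label{hier}
If $D$ is a definable $\omega$-set, $f\colon D\to\R$ is definable, and $f(D)$ is dense in some interval, then $\N$ is definable.
\end{blank}

A structure is \textbf{o-minimal} if each subset of $\R$ that it defines is a finite union of points and intervals.

\begin{blank}\label{ms}
Suppose that no $\omega$-set is definable.
\begin{enumerate}
\item Every definable open subset of $\R$ has finitely many components.
\item If $F\subseteq\R^n$ is closed and definable, then $(\rbar,F)$ is o-minimal.
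\end{enumerate}
\end{blank}

\begin{proof}
Suppose that a definable open set has infinitely many components. If infinitely many lie in one bounded interval, consider the reciprocals of their lengths. If not, consider the absolute values of the endpoints of all the components. In either case, the numbers so obtained that are at least $1$ form a definable $\omega$-set. This proves~(1).

Miller and Speissegger~\cite[Theorem~(b)]{MS} show that if an expansion of the real field satisfies~(1), then the structure generated by its open definable sets (its \textbf{open core}) is o-minimal. This gives~(2).
\end{proof}

\section{Prelude: uniform gaps}\label{S:gaps}

In this section, $n\geq1$ and $B\subseteq\R^n$ is a box. We begin with an observation that involves no definability. Let $T\subseteq[1,\infty)$ be unbounded. A family $(X_t)_{t\in T}$ of nonempty closed subsets of $\R^n$ \textbf{fills} $B$ if no $X_t$ has interior and $\dis(x,X_t)\to0$ as $t\to\infty$ for each $x\in B$. Given such a family, define $h_t\colon B^2\to\R$ by
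\[
h_t(x,y)=
\begin{cases}
\dis(x,X_t)/\dis(y,X_t),&y\notin X_t\\
0,&y\in X_t.
\end{cases}
\]

\begin{blank}\label{ratio}
Suppose that $(X_t)_{t\in T}$ fills $B$. Let $U\subseteq B^2$ be nonempty and open, and $J\subseteq(0,\infty)$ be an open interval. For all sufficiently large $t\in T$, the function $h_t$ maps some nonempty open subset of $U$ into $J$.
\end{blank}

\begin{proof}
Take boxes $V,W$ with $V\times W\subseteq U$. For large $t$, each of $V$ and $W$ meets $X_t$, and neither is contained in it. By connectedness, $\dis(\,\cdot\,,X_t)$ takes all sufficiently small positive values on $V$, and likewise on $W$. Hence, $h_t(x,y)\in J$ for some $x\in V$ and $y\in W\setminus X_t$, and $h_t$ is continuous at $(x,y)$.
\end{proof}

Thus, the set of $z\in B^2$ such that $h_t(z)\in J$ for some $t\in T$ contains a dense open subset of $B^2$. Letting $J$ range over the intervals with rational endpoints, we obtain from the Baire Category Theorem:

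\begin{blank}\label{dense}
If $(X_t)_{t\in T}$ fills $B$, then there is $z\in B^2$ such that $\set{h_t(z):t\in T}$ is dense in $(0,\infty)$.
\end{blank}

\begin{proposition}\label{gaps}
Suppose that $\N$ is not definable. Let $Z\subseteq\R^m\times\R^n$ be $\Dsig$, and suppose that no $Z_a$ has interior. Then there is $\e>0$ such that for every $a\in\R^m$ some $x\in B$ satisfies $\dis(x,Z_a)>\e$.
\end{proposition}

\begin{proof}
Suppose not. We first select a definable family that fills $B$. Write $Z=\set{(a,x):\exists w\ (a,x,w)\in C}$ with $C$ closed and definable, and put
\[
F=\set{(a,r,x):\exists w\ (\abs{w}\leq r\text{ and }(a,x,w)\in C)}.
\]
Then $F$ is closed and definable, and the fibers $F_{(a,r)}$ increase with $r$ and have union $Z_a$. In particular, no $F_u$ has interior, where $u$ ranges over $\R^{m+1}$. Put
\[
P=\set{(t,u):t\geq1\text{ and }\dis(x,F_u)\leq1/t\text{ for all }x\in B}.
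\]
Since $F$ is closed, $\dis(x,F_u)$ is lower semicontinuous in $u$, so $P$ is closed.

Let $t\geq1$. By assumption, there is $a$ such that $\dis(x,Z_a)\leq1/(2t)$ for all $x\in B$. By compactness, finitely many open balls of radius $1/t$ with centers in $Z_a$ cover $\Cl B$. These centers lie in a single $F_{(a,r)}$, so $P_t\neq\emptyset$. Let $u(t)$ be lexicographically least among the points of $P_t$ of least norm, and put $X_t=F_{u(t)}$. Then $(X_t)_{t\in T}$ fills $B$ for every unbounded $T\subseteq[1,\infty)$, and the map $(t,z)\mapsto h_t(z)$ is definable in $(\rbar,F)$.

If there is a definable $\omega$-set, apply~\ref{dense} with it as $T$. By~\ref{hier}, $\N$ is definable, a contradiction.

If there is none, apply~\ref{dense} with $T=\{1,2,\dots\}$. For the resulting $z$, both $\set{t\geq1:h_t(z)<1}$ and its complement in $[1,\infty)$ are unbounded. Hence, $(\rbar,F)$ is not o-minimal, contrary to~\ref{ms}.
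\end{proof}

Taking $Z=\R\times E$ and letting $B$ vary, we get:

\begin{blank}\label{nwd}
If $\N$ is not definable, then every $\Dsig$ set $E$ with no interior is nowhere dense.
\end{blank}

\section{Secants, powers, and the proof of Theorem~A}\label{S:proof}

Throughout this section, $\N$ is not definable.

\begin{blank}\label{graph}
Let $n\geq1$ and let $Y\subseteq\R^{n+1}$ be $\Dsig$. If the projection of $Y$ to the first $n$ coordinates has interior, then $\tdim Y\geq n$.
\end{blank}

\begin{proof}
By~\ref{dsig} and the Baire Category Theorem, we may assume that $Y$ is compact. Let $B$ be a box contained in its projection. The function $f(x)=\min Y_x$ on $B$ is definable, bounded and lower semicontinuous. If $G$ is the closure of its graph, then its set of discontinuities is
\[
\set{x\in B:\exists y,y'\in G_x\ \ y<y'}.
\]
This set is $\Dsig$ and has no interior (\ref{lsc}), so it is nowhere dense (\ref{nwd}). Hence, $f$ is continuous on some box $B'\subseteq B$. The graph of $f$ over $B'$ is a subset of $Y$ homeomorphic to $B'$.
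\end{proof}

The next result is the main step.

\begin{proposition}\label{step}
Let $n\geq1$ and let $E\subseteq\R^{n+1}$ be $\Dsig$ with $\tdim E<n$. Then $E$ is a finite union of $\Dsig$ sets, on each of which some linear map $\R^{n+1}\to\R^n$ is bi-Lipschitz.
\end{proposition}

\begin{proof}
We record the slopes of the secants of $E$ in the $\Dsig$ set
\[
Z=\set{(a,v)\in E\times\R^n:\exists\lambda\neq0\ \ a+\lambda(v,1)\in E}.
\]
For $a\in E$, the fiber $Z_a$ is the projection of the $\Dsig$ set
\[
Y=\set{(v,\lambda):\lambda\neq0\text{ and }a+\lambda(v,1)\in E}.
\]
The map $(v,\lambda)\mapsto a+\lambda(v,1)$ is a homeomorphism from $Y$ onto a subset of $E$. So $\tdim Y<n$, and $Z_a$ has no interior by~\ref{graph}.

Take $\e$ as in~\ref{gaps} for $Z$ and $B=(0,1)^n$, and put $\delta=\e/2$. Let $V\subseteq B$ be a finite set that comes within $\delta$ of every point of $B$. Then
\begin{equation}\label{axis}
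\text{for every $a\in E$ there is $v\in V$ with }\dis(v,Z_a)\geq\delta.
\end{equation}
Write points of $\R^{n+1}$ as $x=(x',x_{n+1})$. For $v\in V$, put $L_v(x)=x'-x_{n+1}v$ and
\[
E(v)=\set{a\in E:\abs{L_v(b-a)}\geq\delta\abs{b_{n+1}-a_{n+1}}\text{ for all }b\in E}.
\]
Each $E(v)$ is definable and closed in $E$, hence $\Dsig$.

These sets cover $E$. Indeed, let $a$ and $v$ be as in~\eqref{axis}, let $b\in E$, and put $x=b-a$. If $x_{n+1}\neq0$, then $x'/x_{n+1}\in Z_a$, so
\[
\abs{L_v(x)}=\abs{x_{n+1}}\,\abs{x'/x_{n+1}-v}\geq\delta\abs{x_{n+1}}.
\]
This inequality is trivial if $x_{n+1}=0$. Thus, $a\in E(v)$.

Finally, if $a,b\in E(v)$ and $x=b-a$, then, since $\abs{v}\leq1$,
\[
\abs{x}\leq\abs{L_v(x)}+\abs{x_{n+1}}\leq(1+1/\delta)\abs{L_v(x)}.
\]
Being linear, $L_v$ is Lipschitz, so it is bi-Lipschitz on $E(v)$.
\end{proof}

\subsection*{Proof of Theorem~B}
We use induction on $n$. If $n\leq d+1$, take the inclusion $\R^n\to\R^{d+1}$. Otherwise $\tdim E<n-1$, and by~\ref{step} we may assume that some linear $L\colon\R^n\to\R^{n-1}$ is bi-Lipschitz on $E$. The set $L(E)$ is $\Dsig$ and homeomorphic to $E$, so the inductive hypothesis applies to it. Pull the resulting pieces back to $E$, and compose the resulting maps with $L$. \qed

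\subsection*{Proof of Theorem~A}
Let $E$ be a nonempty $\Dsig$ set and $d=\tdim E$. For each $k\geq1$, the set $E^k$ is $\Dsig$, and $\tdim E^k\leq kd$ by~\ref{indfacts}. By Theorem~B, $E^k$ is a finite union of bi-Lipschitz copies of subsets of $\R^{kd+1}$. So by~\ref{adimfacts},
\[
k\adim E\leq\adim E^k\leq kd+1.
\]
Letting $k\to\infty$ gives $\adim E\leq\tdim E$. As $E$ is $\sigma$-compact, \ref{easy} finishes the proof. \qed

\section{Concluding remarks}\label{S:conc}

The proof of Theorem~A is complete. For readers who prefer not to take~\ref{hier} and~\ref{ms}(2) on trust, we now prove the first and remove the need for the second. After this, nothing is assumed from the literature on definability.

\begin{dblank}[Proof of~\ref{hier}]
We combine~\ref{ratio} with two known devices: best approximations from the left (see~\cite{H,FH}), and Miller's recovery of $\N$ from approximate progressions~\cite{Mil}.

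After shrinking $D$ and composing $f$ with an affine map, we may assume that $f$ is injective and that $f(D)$ is a dense subset of $B=(0,1)$. The finite sets $X_t=f(D\cap[1,t])$, for $t\in D$, fill $B$. Let $h_t$ be as in Section~\ref{S:gaps}. For $e\in D$, put
\[
M(e)=\set{t\in D:f(t)\text{ is the largest element of }X_t\cap(0,f(e)]}.
\]
Note that $e$ is the largest element of $M(e)$.

We claim that there are arbitrarily large $e'\in D$ with $M(e')=M(e)\cup\{e'\}$. Given $s\in D$ with $s\geq e$, take $\eta>0$ such that $(f(e),f(e)+\eta)$ misses $X_s$. Let $e'\in D$ be least such that $f(e')$ lies in this interval; then $e'>s$. For $t<e'$, the set $X_t$ misses $(f(e),f(e')]$, so $t\in M(e')$ if and only if $t\in M(e)$. The claim follows.

Put $e_0=\min D$, and consider the definable family of finite sets
\[
S(e,z)=\{0\}\cup\set{h_t(z):e_0\neq t\in M(e)}\qquad(e\in D,\ z\in B^2).
\]
Let $0<\e<1/2$. By the claim and~\ref{ratio}, we can choose recursively $e_0<e_1<\cdots$ in $D$ and nonempty open sets $B^2\supseteq U_1\supseteq U_2\supseteq\cdots$ such that
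\[
M(e_k)=\{e_0,\dots,e_k\}\quad\text{and}\quad h_{e_k}(U_k)\subseteq(k,k+\e)\qquad(k\geq1).
\]
For $z\in U_k$, the set $S(e_k,z)$ then consists of $0$ and one point from each interval $(j,j+\e)$ with $1\leq j\leq k$.

Say that $S(e,z)$ is an $\e$-progression if the difference of any two consecutive elements is within $\e$ of $1$. Let $N$ be the set of $x$ such that, for every $\e\in(0,1/2)$, some $S(e,z)$ is an $\e$-progression with an element within $\e$ of $x$. Then $N$ is definable, and we have shown that $\N\subseteq N$. Conversely, let $0=s_0<s_1<\cdots$ list an $\e$-progression, and let $\abs{x-s_j}\leq\e$. Then $\abs{s_j-j}\leq j\e$ and $j\leq2s_j\leq2\abs{x}+1$, so $\dis(x,\N)\leq(2\abs{x}+2)\e$. Hence, $N=\N$. \qed
\end{dblank}

\begin{dblank}[Avoiding~\ref{ms}(2)]
This result was used only in the last paragraph of the proof of~\ref{gaps}. We redo that paragraph from~\ref{ms}(1), in the spirit of~\cite{MS}. So assume that no $\omega$-set is definable.

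First, \emph{every definable lower semicontinuous $g\colon(c,\infty)\to\R$ is continuous on some ray.} We may take $c\geq0$. For $s>0$, let $\Delta_s$ be the set of $t\geq c+1$ at which the oscillation of $g$ is at least $s$. It is closed, definable and without interior (\ref{lsc}), so it is finite by~\ref{ms}(1) applied to its complement. The sets $\Delta_s$ are nested, so if $\max\Delta_{s'}<\max\Delta_s$, then $\max\Delta_{s'}\in\Delta_s$. Thus, if $\bigcup_s\Delta_s$ were unbounded, the maxima of the nonempty $\Delta_s$ would form a definable $\omega$-set.

Now take $P$, $u$ and $z=(x,y)$ from the proof of~\ref{gaps}. As $P$ is closed, $\abs{u(t)}$ is lower semicontinuous in $t$. Suppose that $\abs{u}$ and the coordinates $u_1,\dots,u_{i-1}$ are continuous on an open ray, and that $t_k\to t$ in this ray. Then $(u(t_k))$ is bounded, and each of its cluster points lies in $P_t$ and has the same norm and first $i-1$ coordinates as $u(t)$. By minimality of $u(t)$, the function $u_i$ is lower semicontinuous on the ray. By induction and the previous paragraph, $u$ is continuous on some ray.

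On that ray, $\dis(x,X_t)$ and $\dis(y,X_t)$ are lower semicontinuous in $t$, so both are continuous on a smaller ray $(b,\infty)$. The definable set
\[
\set{t>b:\dis(x,X_t)<\dis(y,X_t)}
\]
is therefore open. By the choice of $z$, both it and its complement in $(b,\infty)$ are unbounded, contrary to~\ref{ms}(1). \qed
\end{dblank}

\begin{dblank}
The exponent $d+1$ in Theorem~B cannot be lowered to $d$. By van den Dries~\cite{vdD}, $(\rbar,2^\Z)$ does not define $\N$. The set $2^\Z\cup\{0\}$ is closed and zero-dimensional, but it is not a finite union of points.
\end{dblank}

\subsection*{Further directions}
On the way to Theorem~A, Hieronymi and Miller prove a uniform bound on the Minkowski dimension of the fibers of a bounded $\Dsig$ set. We have neither used nor reproved that auxiliary result.

In~\ref{gaps}, the assumption that $Z$ is $\Dsig$ is what allows us to select the sets $X_t$. We do not know whether the conclusion holds for every definable family of nowhere dense sets when $\N$ is not definable.

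\end{document}
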